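\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\SC}{{\mathcal{C}}}
\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\SN}{{\mathcal{N}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\ST}{{\mathcal{T}}}
\newcommand{\SV}{{\mathcal{V}}}
\newcommand{\FF}{{\mathfrak{F}}}
\newcommand{\FN}{{\mathfrak{N}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\GL}{\operatorname{GL}}
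\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SSL}{\operatorname{SL}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Isomorphisms of moduli spaces of framed sheaves]{Isomorphisms between moduli spaces of framed sheaves over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective curve of genus $g\ge 1$, and let $D$ be a nonzero effective divisor on $X$. We classify the isomorphisms and the $2$-birational maps between moduli spaces of sheaves of rank $r\ge2$ with fixed determinant and a framing along $D$, for every value of the stability parameter. In some explicit cases of genus one the moduli space is a projective space. In all other cases every isomorphism is composed of (1) a pullback, (2) a tensor product with a line bundle, (3) a change of framing, and possibly (4) a duality that reverses the range of the stability parameter. The automorphism group is computed as a consequence.
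\end{abstract}

\maketitle

\section{Introduction}

A framed sheaf on a smooth complex projective curve $X$ is a coherent sheaf $E$ of rank $r\ge 2$ together with a homomorphism $\alpha:E\to\SO_D^{\oplus r}$, where $D$ is a fixed effective divisor of degree $n\ge1$. These objects generalize the level structures studied by Seshadri \cite{Se}. Huybrechts and Lehn \cite{HLa,HLb} constructed the projective moduli space
$$\SF=\SF(X,D,r,\xi,\tau)$$
of $\tau$-semistable framed sheaves whose determinant is a given line bundle $\xi$, of degree $d$. We always take $0<\tau<rn$. (The space is empty for $\tau>rn$, and for $\tau=rn$ it is a moduli space of unframed bundles.)

When $D$ is a single point, Biswas, G\'omez and Mu\~noz \cite{BGM10} proved a Torelli theorem for small $\tau$. Alfaya and Biswas \cite{AB} then described the isomorphisms between these spaces for generic $\tau$ and genus $g\ge\max\{2+\tau,4\}$. Both papers reduce to the moduli space of vector bundles, whose automorphisms were found by Kouvidakis and Pantev \cite{KP} for $g\ge3$; see also \cite{HR,BGM13}, and \cite{ABG} for the moduli stack when $g\ge4$. Here we treat every $g\ge1$, every $\tau$, generic or not, and every divisor $D$, reduced or not.

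Put $G_D=\GL_r(\SO_D)/\CC^*$. An isomorphism $\sigma:X'\to X$ with $\sigma^*D=D'$, a line bundle $L$ on $X$ trivialized along $D$, and an element $G\in G_{D'}$ define an isomorphism
\begin{gather*}
\ST_{\sigma,L,G}:\SF(X,D,r,\xi,\tau)\longrightarrow\SF(X',D',r,\sigma^*(\xi\otimes L^r),\tau),\\
(E,\alpha)\longmapsto(\sigma^*(E\otimes L),\,G\circ\sigma^*\alpha).
\end{gather*}
We shall also see (Lemma \ref{lem:dual}) that $(E,\alpha)\mapsto(E^\vee,(\alpha^t)^{-1})$ extends to an isomorphism
$$\SD:\SF(X,D,r,\xi,\tau)\longrightarrow\SF(X,D,r,\xi^{-1},rn-\tau).$$
We call $\ST_{\sigma,L,G}$ and $\ST_{\sigma,L,G}\circ\SD$ \emph{basic transformations}. We write $\tau^*$ for the parameter of the target, so $\tau^*=\tau$ in the first case and $\tau^*=rn-\tau$ in the second.

A parameter $\tau$ is \emph{critical} if $(d-\tau)/r$ is a fraction with denominator at most $r$. Two parameters are \emph{equivalent} if they are equal or if the closed interval between them contains no critical value. Equivalent parameters give the same moduli space. Finally, we call $\SF$ \emph{exceptional} if $g=1$, $\gcd(r,d)=1$ and
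$$\tau\le\frac1a\quad\text{or}\quad\tau\ge rn-\frac1{r-a},\qquad\text{where } 0<a<r,\ \ ad\equiv1\pmod r .$$

Let $\SF'=\SF(X',D',r',\xi',\tau')$ be a second moduli space, over a curve of genus $g'$. As in \cite{AB}, a map is $2$-birational if it is an isomorphism between open subsets whose complements have codimension at least two. Our first result is proved in Section \ref{sec:bir}.

\begin{theorem}\label{thm:bir}
Let $g,g'\ge1$, and assume that $\SF$ and $\SF'$ are not exceptional. A birational map $\SF\dashrightarrow\SF'$ is $2$-birational if and only if it agrees on a dense open subset with a basic transformation such that
\begin{equation}\label{eq:range}
\tau^*>1\iff\tau'>1,\qquad\quad\tau^*<rn-1\iff\tau'<rn-1 .
\end{equation}
\end{theorem}

In Section \ref{sec:auto} we decide which of these maps are regular, and obtain the main theorem.

\begin{theorem}\label{thm:main}
Let $g,g'\ge1$.
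\begin{enumerate}
\item If $\SF$ is exceptional, then $\SF\cong\PP^{r^2n-1}$.
\item If $\SF$ is not exceptional, then the isomorphisms $\SF\to\SF'$ are exactly the basic transformations whose target has the data $(X',D',r',\xi')$ and a parameter $\tau^*$ equivalent to $\tau'$. In particular, if there is one, then $r=r'$ and $(X,D)\cong(X',D')$.
\end{enumerate}
\end{theorem}

Let $\Gamma$ be the group of pairs $(\sigma,L)$ with $\sigma\in\Aut(X,D)$ and $\sigma^*(\xi\otimes L^r)\cong\xi$. It is an extension of the finite group $\Aut(X,D)$ by the $r$-torsion subgroup $J(X)[r]$ of the Jacobian.

\begin{corollary}\label{cor:aut}
Let $g\ge1$, and assume that $\SF$ is not exceptional. The automorphisms of $\SF$ of the form $\ST_{\sigma,L,G}$ constitute a subgroup $\Aut^+(\SF)$ with an exact sequence
$$1\longrightarrow G_D\longrightarrow\Aut^+(\SF)\longrightarrow\Gamma\longrightarrow1 .$$
If $n=1$, then $\Aut^+(\SF)\cong\PGL_r(\CC)\times\Gamma$. The index of $\Aut^+(\SF)$ in $\Aut(\SF)$ is two if $r\mid 2d$, $\tau=rn/2$ and $rn\ge3$. Otherwise $\Aut(\SF)=\Aut^+(\SF)$.
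\end{corollary}

For $n=1$ and $\tau<1$, the space $\SF$ is exactly the one in \cite{AB}. For $\tau\ge1$, that paper describes the points of the Huybrechts--Lehn space as vector bundles, but the space also contains sheaves with torsion. When these are taken into account, $\SD$ has to be added to the list in \cite[Theorem 1.3]{AB} for $r\ge3$, and $\tau'$ may lie in the chamber of $r-\tau$.

For a framing at one point the classification is now complete in every genus, since in genus zero $\SF$ is empty, a point or a Grassmannian (Remark \ref{rem:zero}). We do not treat the case $g=0$, $n\ge2$.

The proofs do not use the automorphism group of the moduli space of vector bundles. They rest on the Hecke curves of Narasimhan and Ramanan \cite{NR}. The idea of recovering a bundle from the tangent directions of these curves is due to Hwang and Ramanan \cite{HR}, and Lemma \ref{lem:degree} is a framed version of a theorem of Sun \cite{Su}. The main new step, Proposition \ref{prop:hecke}, uses deformations of the framing to show that Hecke curves are preserved, even in low genus. The symmetry $\SD$ is analogous to one visible in the Grassmannian constructions of \cite{Th,BBH}. For related results on Quot schemes, including elliptic curves, see \cite{BSV}.

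\section{Moduli space of framed sheaves}\label{sec:moduli}

We write
$$D=\sum m_x\,x,\qquad T=\SO_D^{\oplus r},\qquad s=\frac{d-\tau}{r}.$$
An open subset is \emph{big} if its complement has codimension at least two. For a framed sheaf $(E,\alpha)$, let $K=\ker\alpha$, and let $\overline E$ be $E$ modulo its torsion.

By \cite[Definition 1.1]{HLb}, the pair $(E,\alpha)$ is $\tau$-semistable if $\deg F\le s\rk F$ for all $0\ne F\subseteq K$ and $\deg F\le s\rk F+\tau$ for all $0\ne F\subsetneq E$. The second inequality means $\deg(E/F)\ge s\rk(E/F)$. Thus semistability says that $K$ is locally free and
\begin{equation}\label{eq:stab}
\mu_{\max}(K)\le s\le\mu_{\min}(\overline E).
\end{equation}
Stability means that both inequalities are strict.

Let $\FF$ be the stack of all $(E,\alpha)$ of rank $r$ with $\det E\cong\xi$ and $K$ locally free; isomorphisms commute with the framings. Let $\FF^{ss}\subset\FF$ be the semistable locus. We use \cite[Theorem 0.1]{HLa}: there is a projective coarse moduli space $\varpi:\FF^{ss}\to\SF$, constructed as a GIT quotient, whose points are the S-equivalence classes and whose stable locus is a fine moduli space. (An irrational $\tau$ is replaced by an equivalent rational one.)

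Let $\FF^+\subset\FF$ be the open locus where $E$ is locally free, and $\FF^-\subset\FF$ the one where $\alpha$ is surjective. On $\FF^0=\FF^+\cap\FF^-$ the framing is an isomorphism $E|_D\to T$.

\begin{lemma}\label{lem:dual}
There is an isomorphism $\SD$ between the stacks $\FF$ for $\xi$ and for $\xi^{-1}$, with $\SD^2\cong\id$. It interchanges $\FF^+$ and $\FF^-$, it is given on $\FF^0$ by $(E,\alpha)\mapsto(E^\vee,(\alpha^t)^{-1})$, and it turns $\tau$-(semi)stability into $(rn-\tau)$-(semi)stability.
\end{lemma}

\begin{proof}
Let $C$ be the complex $E\to T$ in degrees $0$ and $1$, and put $(-)^\dagger=R\mathcal Hom(-,\SO_X(-D))$. Since $\mathcal Ext^1(\SO_D,\SO_X(-D))=\SO_D$, the triangle $T[-1]\to C\to E$ dualizes to a triangle
$$E^\dagger\longrightarrow C^\dagger\stackrel{\alpha^\dagger}{\longrightarrow}T .$$
The cohomology sheaves of $C$ are the vector bundle $K$ and the torsion sheaf $\coker\alpha$. Hence $C^\dagger$ is a sheaf, with torsion $\mathcal Ext^1(\coker\alpha,\SO_X(-D))$, and
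$$\overline{C^\dagger}=K^\vee(-D),\qquad\ker\alpha^\dagger=\overline E^{\vee}(-D),\qquad\coker\alpha^\dagger=\mathcal Ext^1(E,\SO_X(-D)).$$
Define $\SD(E,\alpha)=(C^\dagger,\alpha^\dagger)$. Its determinant is $\xi^{-1}$, and on $\FF^0$, where $C=E(-D)$, we get the stated formula.

In a flat family $C$ is a perfect complex, so its dual commutes with base change. This dual is a flat sheaf because its restrictions to the fibers are sheaves. The complex attached to $(C^\dagger,\alpha^\dagger)$ is $E^\dagger$, so biduality gives $\SD^2\cong\id$. Replacing $(d,\tau)$ by $(-d,rn-\tau)$ replaces $s$ by $-s-n$. The displayed formulas then show that $\SD$ interchanges the two inequalities in \eqref{eq:stab}.
\end{proof}

For $r=2$ we have $E^\vee\otimes\xi\cong E$. Hence there is a basic transformation $\iota=\ST_{\id,\xi,G}\circ\SD$ which is given on $\FF^0$ by
\begin{equation}\label{eq:iota}
\iota(E,\alpha)=(E,\,(\det\alpha)^{-1}\alpha).
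\end{equation}

Let $\Bun$ be the stack of vector bundles of rank $r$ with determinant isomorphic to $\xi$. It is smooth and irreducible, of dimension $(r^2-1)(g-1)-1$, and $\FF^+$ is a vector bundle over it. For $x\in D$, let $\Delta_x^+\subset\FF$ be the closure of the prime divisor of $\FF^+$ on which $\det\alpha(x)=0$. Let $\Delta_x^-$ be the divisor that corresponds to it under $\SD$. We call the $\Delta_x^\pm$ the \emph{boundary divisors}. They cover $(\FF^+\cup\FF^-)\setminus\FF^0$, and the sheaves in $\Delta^-_x$ have torsion at $x$.

\begin{lemma}\label{lem:normal}
The stack $\FF$ is irreducible and normal, of dimension $N=(r^2-1)(g-1)+r^2n-1$, and $\FF^+\cup\FF^-$ is smooth and big in it. The variety $\SF$, if nonempty, is normal and unirational.
\end{lemma}

\begin{proof}
The stack of coherent sheaves of rank $r$ and determinant $\xi$ is smooth of dimension $\dim\Bun$. Locally on it, $R\Hom(E,T)$ is a complex of vector bundles $A^0\to A^1$ with $\rk A^0-\rk A^1=r^2n$. So $\FF$ is locally defined by $\rk A^1$ equations in the total space of $A^0$, and all its components have dimension at least $N$.

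Suppose that the torsion of $E$ has length $\ell$. Then $\alpha$ identifies it with a subsheaf $T_0\subset T$, and $(E,\alpha)$ is the pullback of $T\to T/T_0$ along a map $\overline E\to T/T_0$. Building $T_0$ one point at a time, we see that it depends on at most $(r-1)\ell$ parameters. This stratum therefore has dimension at most
$$\dim\Bun+(r-1)\ell+r(rn-\ell)=N-\ell .$$
Hence $\FF$ is a local complete intersection in which $\FF^+$ is dense. For $\ell=1$ there is one irreducible stratum for each $x\in D$. The framing is surjective at its general point, so its closure is $\Delta_x^-$. Thus $\FF^+\cup\FF^-$ is big. It is smooth by Lemma \ref{lem:dual}, so $\FF$ is normal by Serre's criterion, and so is the GIT quotient $\SF$.

Finally, a general $E$ is an extension of $\xi\otimes H^{r-1}$ by $(H^{-1})^{\oplus(r-1)}$ for a fixed sufficiently ample $H$. So $\FF^+$ is dominated by an affine space.
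\end{proof}

\begin{remark}\label{rem:zero}
Let $g=0$ and $n=1$. After a twist, the general point of $\FF$ has $E=\SO(1)^{\oplus k}\oplus\SO^{\oplus(r-k)}$ with $0\le k<r$, and $K=E(-1)$. If $k=0$, it is stable and $N=0$, so $\SF$ is a point. If $k>0$, it is semistable only for $\tau=k$. It is then S-equivalent to the sum of $(\SO^{\oplus r},0)$ and a subsheaf of $T$ of length $k$. So the normal variety $\SF$ is the bijective image of the Grassmannian of such subsheaves, and is isomorphic to it.
\end{remark}

From now on $g\ge1$. We recall two standard facts.
\begin{itemize}
\item A general $E\in\Bun$ is stable if $g\ge2$. If $g=1$, it is a direct sum of $\gcd(r,d)$ pairwise nonisomorphic stable bundles of the same slope \cite{At,Tu}. The moduli space of semistable bundles with determinant $\xi$ has dimension $(r^2-1)(g-1)$ and $\gcd(r,d)-1$ respectively.
\item The Harder--Narasimhan stratum of $\Bun$ with ranks $r_i$ and degrees $d_i$ has codimension $\sum_{i<j}\bigl(r_ir_j(g-1)+r_jd_i-r_id_j\bigr)$; see \cite{AtB}.
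\end{itemize}

\begin{lemma}\label{lem:critical}
If $\tau$ is not critical, then every semistable framed sheaf is stable. If $\tau$ is critical, then some semistable framed sheaf has a direct summand $(F,0)$, with $F$ a nonzero vector bundle.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:stab}. Let $s=d_1/r_1$ with $1\le r_1\le r$, and put $q=r-r_1$ and $\ell=\min\{\lfloor\tau\rfloor,r_1n\}$. Then $0\le\tau-\ell\le qn$; note that $\tau$ is an integer if $q=0$. Choose a semistable bundle $F$ of rank $r_1$ and degree $d_1$, a semistable bundle $Q$ of rank $q$ and degree $d-d_1-\ell=qs+\tau-\ell$, and a subsheaf $T_0\subset\SO_D^{\oplus r_1}$ of length $\ell$. Frame $E=F\oplus Q\oplus T_0$ by zero on $F$, by a trivialization of $Q|_D$ on $Q$, and by the inclusion on $T_0$. Then $K=F\oplus Q(-D)$, and \eqref{eq:stab} holds. Twisting $F$ by a line bundle of degree zero, we arrange that $\det E\cong\xi$.
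\end{proof}

\begin{lemma}\label{lem:exceptional}
If $\SF$ is exceptional, then $\SF\cong\PP^{r^2n-1}$.
\end{lemma}

\begin{proof}
By duality we may assume that $\tau\le1/a$. Write $ad-1=rb$, so that $s\ge b/a$. A fraction $d_1/r_1$ strictly between $b/a$ and $d/r$ has denominator
$$r_1=a(r_1d-rd_1)+r(ad_1-br_1)>r .$$
So every nonzero proper subsheaf of the unique stable bundle $E\in\Bun$ has slope at most $s$. Hence $(E,\alpha)$ is semistable for every $\alpha\ne0$, and we get a birational morphism $\PP(\Hom(E,T))\to\SF$. It is finite because its source is a projective space, and it is an isomorphism because $\SF$ is normal.
\end{proof}

Let $\SF^0\subset\SF^*$ be the stable loci of $\FF^0$ and of $\FF^+\cup\FF^-$. They are smooth open subsets of $\SF$.

\begin{lemma}\label{lem:divisors}
Assume that $\SF$ is not exceptional.
\begin{enumerate}
\item $\SF^0$ is big in $\FF^0$.
\item $\Delta_x^+$ meets $\SF^*$ if and only if $\tau<rn-1$, and $\Delta^-_x$ meets $\SF^*$ if and only if $\tau>1$.
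\item $\SF^*$ is big in $\SF$. It is also big in $\FF^{ss}$ unless $\tau\in\{1,rn-1\}$.
\item At the general point of any prime divisor of $\SF^*$ we have $\mu_{\min}(\overline E)-\mu_{\max}(K)\ge n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\FF^0$ is stable if and only if $\mu_{\max}(E)-n<s<\mu_{\min}(E)$. This holds when $E$ is semistable. A Harder--Narasimhan stratum has codimension one only if $g=1$, the filtration has two steps, and $r_2d_1-r_1d_2=1$. In that case $\gcd(r,d)=1$ and $r_2=a$, and the two slopes are
$$\frac dr+\frac1{r(r-a)}\qquad\text{and}\qquad\frac dr-\frac1{ra}.$$
The stability condition becomes $1/a<\tau<rn-1/(r-a)$, which is our assumption. This proves (1), and also (4) for the divisors that meet $\SF^0$.

At a general point of $\Delta_x^+$ we have $\coker\alpha\cong\CC_x$, so $K/E(-D)\cong\CC_x$. Every inclusion $E(-D)\subset K$ of vector bundles with quotient $\CC_x$ comes from a point of $\Delta_x^+$, because $E/K$ then embeds in $T$. Hence $E$ and $K$ are both semistable at the general point, with slopes $d/r$ and $(d+1)/r-n$. This point is therefore stable for $\tau<rn-1$, strictly semistable for $\tau=rn-1$, and unstable for $\tau>rn-1$. Together with duality, this gives (2), the rest of (4), and the second claim in (3).

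Each prime divisor of $\SF$ is dominated by a prime divisor of $\FF^{ss}$. By duality, it remains to show that $\varpi(\Delta_x^+)$ has codimension at least two when $\tau=rn-1$. The general point of $\Delta_x^+$ is then S-equivalent to $(K,0)\oplus(\im\alpha\hookrightarrow T)$, and $\im\alpha$ varies in a $\PP^{r-1}$. So the codimension is at least $r^2n-r$ if $g\ge2$, and at least $r^2n-r+1-\gcd(r,d+1)$ if $g=1$. These numbers are at least two unless $g=n=1$, $r=2$ and $d$ is odd. In that case $\SF$ is exceptional.
\end{proof}

Let $\SE$ be the universal sheaf. Over $\FF^+$ put $\SV=\SE$, and over $\FF^-$ put $\SV=(\ker\alpha)(D)$. The two definitions agree over $\FF^0$, so they give a vector bundle $\SV$ on $X\times(\FF^+\cup\FF^-)$, which equals $\SE$ away from $D$. It defines a smooth morphism $\FF^+\cup\FF^-\to\Bun$. The fiber over $E$ is the union of the two vector spaces
\begin{equation}\label{eq:fiber}
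\Hom(E|_D,T)\qquad\text{and}\qquad\Ext^1(T,E(-D))=\Hom(T,E|_D),
\end{equation}
glued along the isomorphisms by $\alpha\mapsto\alpha^{-1}$.

\section{Hecke curves and Torelli theorem}\label{sec:hecke}

In this section and the next, $\SF$ and $\SF'$ are not exceptional. Consider the map
$$\delta:\SF^0\longrightarrow Z=\Iso(\xi|_D,\SO_D)/\CC^*,\qquad(E,\alpha)\longmapsto\det\alpha .$$
Its fibers are irreducible, being open in torsors over $\Bun$ under the connected group $\CC^*\cdot\SSL_r(\SO_D)$. The tangent space at $p=(E,\alpha)$ to the fiber through $p$ is
$$V_p=H^1(X,\End_0(E)(-D)),\qquad\dim V_p=(r^2-1)(g-1+n).$$
If $n=1$, then $Z$ is a point and $V_p=T_p\SF$.

Let $p=(E,\alpha)\in\SF^*$, let $y\in X\setminus D$, and let $z$ be a local coordinate at $y$. For $A\in\End_0(E_y)$, regluing $E$ at $y$ by $1+tA/z$, with $t^2=0$, gives a first order deformation of $p$. This defines a linear map
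$$\kappa_{y,p}:\End_0(E_y)\longrightarrow T_p\SF .$$
Intrinsically the source is $\End_0(E_y)\otimes T_yX$, and these maps form a homomorphism $\kappa$ of vector bundles on $(X\setminus D)\times\SF^*$. If $p\in\SF^0$, then $\kappa_{y,p}$ takes values in $V_p$, and its Serre dual is the evaluation map
\begin{equation}\label{eq:ev}
H^0(X,\End_0(E)\otimes\omega_X(D))\longrightarrow\End_0(E_y)\otimes\omega_{X,y}.
\end{equation}
In particular, the images of $\kappa_{y,p}$ for infinitely many $y$ span $V_p$.

\begin{lemma}\label{lem:kappa}
If $\mu_{\min}(\overline E)-\mu_{\max}(K)\ge1$, then $\kappa_{y,p}$ is injective for all but finitely many $y$. This applies in particular to a general $p$.
\end{lemma}

\begin{proof}
An element of the kernel is the polar part of a homomorphism $E\to K(y)$. Suppose that such a homomorphism is nonzero. By the slope inequality, some stable factor of $\overline E$ is isomorphic to $F(y)$ for a stable factor $F$ of $K$. Taking determinants, and using $g\ge1$, we find only finitely many possible $y$.
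\end{proof}

Let $\SC(E_y)\subset\End_0(E_y)$ be the cone of nilpotent endomorphisms of rank at most one. It has dimension $2r-2$ and spans $\End_0(E_y)$. Its projectivization is the variety of flags formed by a line and a hyperplane. In a linear space of matrices of rank at most one, the nonzero elements have a common image or a common kernel. Therefore
\begin{equation}\label{eq:linear}
\text{a linear subspace contained in $\SC(E_y)$ has dimension at most $r-1$.}
\end{equation}

Let $p=(E,\alpha)\in\FF^0$ and $0\ne A\in\SC(E_y)$. Let $E^-\subset E$ consist of the sections whose value at $y$ lies in $\ker A$. Let $E^+\supset E$ be obtained by allowing a simple pole at $y$ in the direction $\im A$. Then $E^+/E^-\cong\CC_y^{\oplus2}$. The sheaves $E_t$ lying strictly between $E^-$ and $E^+$ are framed by $\alpha$, and they define a morphism $\PP^1\to\FF^0$. We call it a \emph{Hecke curve at $y$}. In a suitable coordinate $E_t=(1+tA/z)E$ near $y$, so the tangent vector at $p$ is $\kappa_{y,p}(A)$.

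Hecke curves with a marked point are thus parametrized by the bundle
$$\FN\longrightarrow(X\setminus D)\times\FF^0$$
with fibers $\PP(\SC(E_y))$. Its part $\FN_y$ over $y$ is irreducible and unirational. For an open subset $U\subset\SF^0$, let $\SN(U)\subset\FN$ be the open set of pointed Hecke curves that are contained in $U$.

\begin{lemma}\label{lem:avoid}
If $U$ is big in $\SF^0$, then $\SN(U)$ meets $\FN_y$ for every $y\notin D$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:divisors}(1), the preimage of $\FF^0\setminus U$ has codimension at least two in $\FN_y$. Forgetting the marked point makes $\FN_y$ a $\PP^1$-bundle over the stack of Hecke curves at $y$. So a general fiber of this bundle misses that preimage.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $c:\PP^1\to\SF^0$ be a nonconstant morphism. Then $\deg c^*T_\SF=2rk$ for an integer $k\ge1$, and $k=1$ if and only if $c$ is a Hecke curve. In that case $y$ and $E^\pm$ are determined by $c$, and they vary algebraically with it.
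\end{lemma}

\begin{proof}
Write $\SE$ for the induced bundle on $X\times\PP^1$, and $\pi$ for the projection to $X$. The framing trivializes $\SE$ on $D\times\PP^1$. So $\det\SE=\pi^*\xi$, and $\SE$ is trivial on the general fiber of $\pi$. Put $k=c_2(\SE)$. The tangent bundle of $\SF^0$ is an extension of a trivial bundle by the bundle with fibers $V_p$, so Riemann--Roch gives
$$\deg c^*T_\SF=c_2(\End\SE)=2rk .$$
It also gives $\chi(\SE(-1))=-k$, where the twist comes from $\PP^1$. Hence the torsion sheaf $R^1\pi_*\SE(-1)$ has length $k$. Its support is the set of points over which $\SE$ is nontrivial. If $k=0$, then $\SE$ and its framing are pulled back from $X$, so $c$ is constant. For a Hecke curve, $\SE/\pi^*E^-\cong\SO_{\{y\}\times\PP^1}(-1)$, which gives $k=1$.

Conversely, suppose that $k=1$. Then $\SE$ is nontrivial over exactly one point $y\notin D$, where its splitting type is $(1,0,\dots,0,-1)$. So $R^1\pi_*\SE=R^1\pi_*\SE^\vee=0$, and the bundles
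$$E^-=\pi_*\SE,\qquad E^+=(\pi_*\SE^\vee)^\vee$$
commute with base change in families of such $c$. We have $E^-\subset E_t\subset E^+$, with equality away from $y$. Both inclusions have colength one, because $\chi(\SE)=\chi(E_t)-1$ and likewise for $\SE^\vee$. The framing is pulled back from $E^-$. As $c$ is not constant, $E^+/E^-$ cannot be cyclic, so it is $\CC_y^{\oplus2}$. Thus $c$ factors through a Hecke curve, by a map of degree $k=1$.
\end{proof}

It follows that a small deformation of a Hecke curve in $\SF^0$ is again a Hecke curve. It also follows that $y$ is constant in any family of Hecke curves over a unirational base, since $g\ge1$.

\begin{corollary}\label{cor:notP}
The variety $\SF$ is not $2$-birational to a projective space.
\end{corollary}

\begin{proof}
Otherwise, by Lemmas \ref{lem:avoid} and \ref{lem:degree}, a nonempty open subset of the space of maps $\PP^1\to\PP^N$ of some degree would parametrize Hecke curves, at points $y$ covering $X\setminus D$. But this space of maps is rational.
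\end{proof}

Now fix a $2$-birational map $\Psi:\SF\dashrightarrow\SF'$. By Lemma \ref{lem:divisors}(3), it restricts to an isomorphism $U\to U'$ between big open subsets of $\SF^*$ and $\SF'^*$. Put
$$U^0=U\cap\SF^0\cap\Psi^{-1}(\SF'^0),\qquad U'^0=\Psi(U^0).$$

\begin{proposition}\label{prop:hecke}
We have $r=r'$, and $\Psi$ induces an isomorphism $\Phi:\SN(U^0)\to\SN(U'^0)$. The set $\SN(U^0)$ meets $\FN_y$ for every $y\notin D$, and the same holds for $\SN(U'^0)$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $r\le r'$. The variety $\SN(U\cap\SF^0)$ is irreducible, so the images under $\Psi$ of its curves have a fixed intersection number with each boundary divisor of $\SF'$. We claim that all these numbers vanish.

Suppose not. After applying $\SD$ to $\SF'$ if necessary, the number is positive for some $\Delta'^+_x$. Fix a general $p=(E,\alpha)\in U^0$ and a general $y$, and let $p'=\Psi(p)=(E',\alpha')$. Then $\kappa_{y,p}$ is injective, and $\End(E')$ is spanned by orthogonal idempotents. Let $c$ be a general Hecke curve at $y$ with $c(0)=p$, and let $c'=\Psi\circ c$. We may choose the coordinate $t$ so that $c'(\infty)\in\Delta'^+_x$.

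Let $(\SE',\alpha'_t)$ be the family defined by $c'$. Since $\alpha'_\infty$ is not surjective at $x$, there is a nonzero map $f:T'\to\CC_x$ with $f\alpha'_\infty=0$. Consequently, for each $v\in\Hom(\CC_x,T')\cong\CC^{r'}$, the framing
$$(1+t\,vf)\,\alpha'_t$$
of $\SE'$ is regular on all of $\PP^1$. For $v$ in a Zariski neighborhood of $0$, it defines a curve $c'_v$ in $\Psi(U\cap\SF^0)$ with $c'_v(0)=p'$. Then $\Psi^{-1}\circ c'_v$ is a Hecke curve through $p$, and it lies at the same point $y$ because the base is rational.

Let $\zeta_{vf}\in T_{p'}\SF'$ be the infinitesimal action of $vf\in\End(T')$, and let $\Lambda_f$ be the subspace formed by these vectors as $v$ varies. The tangent vector of $c'_v$ at $0$ is $\dot c'(0)+\zeta_{vf}$. So the closed cone $d\Psi(\kappa_{y,p}(\SC(E_y)))$ contains $\dot c'(0)+\Lambda_f$, and hence its linear span. By \eqref{eq:linear},
\begin{equation}\label{eq:span}
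\dim\bigl(\CC\,\dot c'(0)+\Lambda_f\bigr)\le r-1\le r'-1 .
\end{equation}

On the other hand, $\zeta_{vf}=0$ means that $vf\alpha'=\alpha'\epsilon$ for some $\epsilon\in\End(E')$. If $v\ne0$, then the image of $\epsilon|_{D'}$ has length one, so $\epsilon$ is a multiple of a primitive idempotent. Thus $vf$ lies on one of finitely many lines, which depend only on $p'$. It follows that $\dim\Lambda_f\ge r'-1$, with equality for only finitely many $f$ up to scalars.

By \eqref{eq:span}, our $f$ is one of these, $\dot c'(0)\in\Lambda_f$, and $\dim\Lambda_f\le r-1$. This holds for every general $c$. So a cone of dimension $2r-2$ lies in a finite union of subspaces of dimension at most $r-1$. This contradiction proves the claim.

By the claim, a Hecke curve in $U\cap\SF^0$ that meets $U^0$ is contained in $U^0$. So $\SN(U^0)$ meets every $\FN_y$, by Lemma \ref{lem:avoid}. The image of a Hecke curve in $U^0$ is a curve in $\SF'^0$ of degree $2r\le 2r'$. By Lemma \ref{lem:degree}, we have $r=r'$ and the image is a Hecke curve. The same argument now applies to $\Psi^{-1}$. The resulting bijection $\Phi$ and its inverse are morphisms by the last assertion of Lemma \ref{lem:degree}.
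\end{proof}

\begin{corollary}\label{cor:torelli}
There is an isomorphism $\sigma:X'\to X$, matching the supports of $D'$ and $D$, such that $\Phi$ takes Hecke curves at $\sigma(y)$ to Hecke curves at $y$.
\end{corollary}

\begin{proof}
The maps $\SN(U^0)\to X\setminus D$ and $\SN(U'^0)\to X'\setminus D'$ are smooth and surjective, with unirational fibers. Since $g,g'\ge1$, both $\Phi$ and $\Phi^{-1}$ take fibers to fibers. So they descend to inverse isomorphisms between the bases.
\end{proof}

\section{$2$-birational maps between the moduli spaces}\label{sec:bir}

We keep the map $\Psi$. Composing it with a pullback, we may assume that $X'=X$ and $\sigma=\id$. Then $D$ and $D'$ have the same support. We identify $U'$ with $U$ through $\Psi$, and write $\SV'$ and $\kappa'$ for the objects on $X\times U$ that come from $\SF'$.

\begin{lemma}\label{lem:u}
After composing $\Psi$ with $\SD$ if necessary, there is a rational isomorphism of algebra bundles $u:\End\SV\dashrightarrow\End\SV'$ on $X\times U$ such that
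\begin{equation}\label{eq:u}
d\Psi\circ\kappa=\kappa'\circ u .
\end{equation}
If $C\subset U^0$ is a Hecke curve at $y$, then $u$ is a regular isomorphism along $\{y\}\times C$.
\end{lemma}

\begin{proof}
For general $(y,p)$ both $\kappa$ and $\kappa'$ are injective. By Proposition \ref{prop:hecke}, $d\Psi$ maps $\kappa(\SC(E_y))$ onto $\kappa'(\SC(E'_y))$, so it also matches their spans. Hence $d\Psi\circ\kappa=\kappa'\circ\rho$ for a rational isomorphism $\rho:\End_0\SV\dashrightarrow\End_0\SV'$ that preserves the cones and induces $\Phi$.

The automorphism group of the flag variety $\PP(\SC(\CC^r))$ is $\Aut(\mathfrak{sl}_r)$. So the linear maps that preserve $\SC(\CC^r)$ form the group $\CC^*\times\Aut(\mathfrak{sl}_r)$. Therefore $\rho=\lambda u$, where $\lambda$ is a rational function and $u$ is a rational isomorphism of Lie algebra bundles. The duality $\SD$ acts on $\End_0$ by $A\mapsto-A^t$. Composing with it if necessary, we may assume that $u$ is of inner type. It is then an isomorphism of algebras, or equivalently of the projective bundles $\PP(\SV)$ and $\PP(\SV')$.

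Let $(y,p)$ be in the image of $\SN(U^0)$. Over this point, $\Phi$ is an isomorphism between dense open subsets of $\PP(\SC(E_y))$ and $\PP(\SC(E'_y))$. So we can choose local analytic sections $A_0,\dots,A_r$ of $\SN(U^0)\to X\times U^0$ near $(y,p)$ such that the lines $\im A_i$ form a projective frame, and so do the lines $\im\Phi(A_i)$. The isomorphism of projective bundles that matches the two frames is regular, and it agrees with $u$ generically. This proves the last assertion.

It remains to show that $\lambda=1$. Take a general pointed Hecke curve $C$ at $y$. It is given near $y$ by $E_t=(1+tA/z)E$; let $E'_t$ be its image. Since $C$ is complete, $u$ is regular on $X_0\times C$ for a Zariski neighborhood $X_0$ of $y$. Both families are constant over $X_0\setminus\{y\}$. As $\PGL_r(\CC)$ is affine, $u$ does not depend on $t$ there.

Lift $u$, for $t=0$, to an isomorphism $E\to E'$ near $y$. By the above, this lift carries $E_t$ to $z^jE'_t$ for some integer $j$, and $j=0$ by comparing determinants. Thus $E'_t=(1+t\,u(A)/z)E'$. Differentiating at $t=0$ gives $d\Psi(\kappa(A))=\kappa'(u(A))$, so $\lambda=1$.
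\end{proof}

The scheme of algebra isomorphisms is affine over the smooth variety $X\times U$. Hence the locus where $u$ is not a regular isomorphism is a divisor, which we denote by $P$.

\begin{lemma}\label{lem:poles}
We have $D=D'$, and $P=X\times B$ for a divisor $B\subset U$ that misses all Hecke curves contained in $U^0$. If $n\ge2$, then $P$ is empty.
\end{lemma}

\begin{proof}
Let $p=(E,\alpha)$ be general, with $\Psi(p)=(E',\alpha')$. By \eqref{eq:u}, $d\Psi$ maps $V_p$ onto $V_{\Psi(p)}$. Comparing dimensions gives $n=n'$. Dualizing \eqref{eq:u} and using \eqref{eq:ev}, we see that $u_p=u|_{X\times\{p\}}$ identifies the two spaces of rational sections
\begin{equation}\label{eq:higgs}
H^0(\End_0(E)\otimes\omega_X(D))\qquad\text{and}\qquad H^0(\End_0(E')\otimes\omega_X(D')).
\end{equation}

Suppose that $n\ge2$. Since $E$ is semistable, $H^0(\End_0(E)(w-D))=0$ for all $w\in X$, and likewise for $E'$. So both bundles in \eqref{eq:higgs} are globally generated, and $u_p$ identifies $\End_0(E)(D)$ with $\End_0(E')(D')$. It preserves the trace forms, whose values generate $\SO_X(2D)$ and $\SO_X(2D')$ respectively. Hence $D=D'$, and $u_p$ is a regular isomorphism. So no component of $P$ dominates $U$.

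Next let $B$ be any prime divisor of $U$. By Lemmas \ref{lem:divisors}(4) and \ref{lem:kappa}, both $\kappa$ and $\kappa'$ are inclusions of subbundles at the general point of $X\times B$. Then \eqref{eq:u} shows that $u$ is a regular isomorphism there. Thus $P$ is empty.

Now suppose that $n=1$, so that $D=D'=x$. Let $P_0$ be a component of $P$ that dominates $U$, and let $(w,p)$ be a general point of $P_0$. If $C\subset U^0$ is a Hecke curve through $p$, at a point $y$, then $P_0\cap(X\times C)$ misses $\{y\}\times C$. So this intersection is a union of fibers over $X$, and it contains $\{w\}\times C$. The tangent vectors of such curves span $V_p=T_pU$, and hence $P_0=\{w\}\times U$. By Proposition \ref{prop:hecke} and Lemma \ref{lem:u}, this forces $w=x$.

Let $W\subset\End_0(E_x)$ be the space of residues of the sections in \eqref{eq:higgs}. By Serre duality, its orthogonal complement for the trace form is the image of $H^0(\End_0E)$. This contains no nonzero nilpotent element, because $E$ is general. So $W$ preserves no nonzero proper subspace of $E_x$, and by Burnside's theorem it generates the algebra $\End(E_x)$. By Nakayama's lemma, the sections in \eqref{eq:higgs}, divided by a local generator of $\omega_X(x)$, generate the stalk of $\End(E)$ at $x$ as an algebra. The same holds for $E'$. Hence $u_p$ is a regular isomorphism at $x$, a contradiction.

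So $P=X\times B$, and $B$ misses the Hecke curves in $U^0$ by Lemma \ref{lem:u}.
\end{proof}

Over $X\times(U\setminus B)$, the map $u$ is induced by an isomorphism $\SV\otimes\mathcal L\cong\SV'$ for a line bundle $\mathcal L$. The restrictions of $\mathcal L$ to the curves $X\times\{p\}$ are $r$-th roots of $\xi'\otimes\xi^{-1}$, so they are all isomorphic. Composing $\Psi$ with a tensor product, we may assume that they are trivial and that $\xi'=\xi$.

Now $u_p$ lifts to an isomorphism $\SV_p\to\SV'_p$, unique up to a scalar. Comparing the two framings through it, we get a morphism $\gamma:U^0\setminus B\to G_D$ with $\Psi(p)=\gamma(p)\cdot p$. Since $G_D$ is affine, $\gamma$ is constant on Hecke curves. So $d\gamma$ vanishes on $V_p$ for general $p$. As the fibers of $\delta$ are irreducible, $\gamma$ descends to a rational map $Z\dashrightarrow G_D$, and
\begin{equation}\label{eq:gamma}
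\Psi(E,\alpha)=(E,\,\gamma(\det\alpha)\,\alpha).
\end{equation}

\begin{lemma}\label{lem:gamma}
Either $\gamma$ is constant, or $r=2$ and $\gamma(\det\alpha)=G\cdot(\det\alpha)^{-1}$ for some $G\in G_D$.
\end{lemma}

\begin{proof}
If $n=1$, then $Z$ is a point. Assume that $n\ge2$, so that $u$ is regular on $X\times U$.

Fix a general $E\in\Bun$. Let $Y$ be the variety of pairs formed by a point $p\in\SF^*$ and an isomorphism $\SV_p\to E$ up to scalars. By \eqref{eq:fiber}, it is a union of open subsets of
$$Y^+=\PP(\Hom(E|_D,T))\qquad\text{and}\qquad Y^-=\PP(\Hom(T,E|_D)),$$
which meet in $Y^0=\Iso(E|_D,T)/\CC^*$. The prime divisors of $Y$ are those of $Y^0$, together with the determinantal hypersurfaces $\Delta_x^\pm\subset Y^\pm$ allowed by Lemma \ref{lem:divisors}(2). At least one of the two signs is allowed, because $rn>2$. Define $Y'$ in the same way. As $E$ is general, $U$ and $U'$ cut out big open subsets of $Y$ and $Y'$. So $\Psi$ and $u$ induce a $2$-birational map
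$$\psi:Y\dashrightarrow Y',\qquad\alpha\longmapsto\gamma(\det\alpha)\,\alpha .$$
This map commutes with the action of $S=\SSL(E|_D)$ by composition. Hence it preserves the stabilizers in the Lie algebra of $S$.

These stabilizers are zero on $Y^0$. At a general point of $\Delta_x^+$, the kernel of $\alpha$ on $E|_D$ is $z^{m_x-1}\ell$, where $z$ is a coordinate at $x$ and $\ell\subset E_x$ is a line. If $A$ is traceless and $\alpha A=c\alpha$ with $c\in\CC$, then $A-c$ has image in this kernel. Taking traces gives $c=0$, since $n\ge2$. So the stabilizer is
$$z^{m_x-1}\{A\in\End_0(E_x)\mid\im A\subset\ell\}.$$
Dually, at a general point of $\Delta^-_x$ it is $z^{m_x-1}\{A\in\End_0(E_x)\mid A|_H=0\}$ for a hyperplane $H$. Therefore $\psi$ permutes the prime divisors of $Y^0$, and it takes a boundary divisor at $x$ to a boundary divisor at the same $x$. If $r\ge3$, it also preserves the sign.

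If $r=2$, put $e_x=1$ or $e_x=-1$ according to whether $\psi$ preserves or changes the sign at $x$. Up to constants, the units on $Y^0$ are the functions $\prod_x\det\alpha(x)^{a_x}$ with $\sum a_x=0$. Such a function has order $\pm a_x$ along $\Delta_x^\pm$. Its pullback by $\psi$ is a unit with exponents $e_xa_x$. So $\sum e_xa_x=0$ whenever $\sum a_x=0$, which means that all the $e_x$ are equal. If they equal $-1$, compose $\psi$ with $\alpha\mapsto(\det\alpha)^{-1}\alpha$. This map commutes with $S$ and interchanges $Y^+$ and $Y^-$.

We may thus assume that $\psi$ preserves all signs. It is then a $2$-birational self-map of one of the projective spaces $Y^\pm$, so it is linear. Since $S$ has no nontrivial characters, a linear lift of $\psi$ commutes with $S$. The group $S$ spans the algebra $\End(E|_D)$, so this lift is given by composition with a fixed automorphism of $T$.
\end{proof}

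\begin{proof}[Proof of Theorem \ref{thm:bir}]
Compositions and inverses of basic transformations are basic. So \eqref{eq:gamma}, Lemma \ref{lem:gamma} and \eqref{eq:iota} show that every $2$-birational map agrees generically with a basic transformation.

Basic transformations are isomorphisms, and they preserve the property of being exceptional. It therefore remains to consider the birational map
$$j:\SF_\tau\dashrightarrow\SF_{\tau'}$$
induced by the identity of $\FF$, where the other data are fixed. By Lemma \ref{lem:divisors}, the prime divisors of $\SF_\tau$ are those of $\FF^0$, the $\Delta_x^+$ if $\tau<rn-1$, and the $\Delta_x^-$ if $\tau>1$.

If $rn\ge3$, all of these define distinct valuations, because they all appear on $\SF_{rn/2}$, which is not exceptional. So $j$ is $2$-birational if and only if \eqref{eq:range} holds with $\tau^*=\tau$.

If $rn=2$, then $\iota$ is the identity on $\FF^0$ and interchanges the two boundary divisors. So $j$ is $2$-birational if and only if $\tau$ and $\tau'$ are both equal to $1$ or both different from $1$. In that case \eqref{eq:range} holds either for the identity or for $\iota$.
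\end{proof}

\section{Automorphism group}\label{sec:auto}

Fix $w\in X\setminus D$, and consider the line bundles
$$\theta=\det\SE_w\qquad\text{and}\qquad\eta=\det R\Gamma(X,\SE)$$
on $\FF$. When $\SF$ is not exceptional, their restrictions to $\SF^*$ define Weil divisor classes on $\SF$, which we write additively. These classes are Cartier if $\tau$ is not critical.

\begin{lemma}\label{lem:cartier}
Assume that $\SF$ is not exceptional, $rn\ge3$, and $\tau$ is critical. Then $\eta-(s+1-g)\theta$ is $\QQ$-Cartier on $\SF$, and $\theta$ is not.
\end{lemma}

\begin{proof}
A closed point of $\FF^{ss}$ has the form $(E_0,\alpha)\oplus\bigoplus_i(F_i\otimes W_i,0)$. Here $(E_0,\alpha)$ is stable, possibly of rank zero, and the $F_i$ are distinct stable bundles of slope $s$. Its automorphism group is $\prod\GL(W_i)$. The $i$-th factor acts on $\theta$ by $\det^{\rk F_i}$, and on $\eta$ by $\det^{\chi(F_i)}$. We have $\chi(F_i)=(s+1-g)\rk F_i$. So a multiple of $\eta-(s+1-g)\theta$ descends to $\SF$ by Kempf's lemma, which says that a linearized line bundle descends to a GIT quotient if the stabilizers of the closed orbits act trivially on its fibers \cite[Th\'eor\`eme 2.3]{DN}.

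Suppose that $m\theta$ is Cartier for some $m>0$. If $\tau\notin\{1,rn-1\}$, then $\SF^*$ is big in the normal stack $\FF^{ss}$. So $m\theta$ is a pullback from $\SF$ on all of $\FF^{ss}$. This is impossible, because rescaling the summand $F$ in Lemma \ref{lem:critical} acts on it nontrivially.

Since $\SD$ changes the sign of $\theta$, only the case $\tau=1$ remains. Fix $x\in D$. By \eqref{eq:fiber}, $\det\alpha(x)$ is a rational section of $\theta^{-1}$ on $\FF$ with divisor $\Delta_x^+-\Delta_x^-$. In particular, this difference is Cartier on $\FF$, and $m\Delta_x^+$ is Cartier on $\SF$. The pullback of the latter to $\FF^{ss}$ is $m\Delta_x^++\sum_{y\in D}c_y\Delta_y^-$, with $c_y\ge0$. Hence
$$R=m\Delta_x^-+\sum_{y\in D}c_y\Delta_y^-$$
is an effective Cartier divisor on $\FF^{ss}$.

Let $F$ be a semistable bundle of rank $r$ with determinant $\xi(-x)$, so that its slope is $s$. Frame the extensions $0\to F\to E\to\CC_x\to0$ by a fixed inclusion $\CC_x\subset T$. They are semistable by \eqref{eq:stab}, so they define a morphism
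$$\Ext^1(\CC_x,F)\cong\CC^r\longrightarrow\FF^{ss}.$$
The split extension lies in $\Delta_x^-$, and all the others are locally free. So $R$ pulls back to a Cartier divisor on $\CC^r$ whose support is the origin. This is absurd, since $r\ge2$.
\end{proof}

\begin{proposition}\label{prop:walls}
Assume that $\SF_\tau$ and $\SF_{\tau'}$ are not exceptional, and that \eqref{eq:range} holds with $\tau^*=\tau$. Then $j:\SF_\tau\dashrightarrow\SF_{\tau'}$ is an isomorphism if and only if $\tau$ and $\tau'$ are equivalent.
\end{proposition}

\begin{proof}
Equivalent parameters define the same semistable objects. If $rn=2$, the only critical value is $1$, and \eqref{eq:range} already implies equivalence. So let $rn\ge3$, and suppose that $j$ is an isomorphism with $\tau\ne\tau'$.

By Lemma \ref{lem:divisors}, the framed sheaves that are stable for both parameters form a big open subset of both spaces. So $j$ preserves the classes $\theta$ and $\eta$. Suppose that one of the parameters is critical. If the other is not, then $\theta$ is Cartier. If the other is also critical, then two independent combinations of $\eta$ and $\theta$ are $\QQ$-Cartier, and hence so is $\theta$. Both conclusions contradict Lemma \ref{lem:cartier}. So neither parameter is critical.

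We therefore have two universal families on $X\times\SF_\tau$, isomorphic over a big open subset of $\SF_\tau$. They are flat, so the direct images of their sufficiently ample twists are vector bundles on the normal variety $\SF_\tau$. The isomorphism extends to these direct images, and hence to the families and their framings. Thus $\tau$-stability and $\tau'$-stability coincide.

Let $\tau_0$ lie between $\tau$ and $\tau'$. By \eqref{eq:stab}, every $\tau$-stable framed sheaf is $\tau_0$-stable. So the projective variety $\SF_\tau$ is open in the stable locus of the irreducible variety $\SF_{\tau_0}$, and must be all of $\SF_{\tau_0}$. By Lemma \ref{lem:critical}, $\tau_0$ is not critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Lemma \ref{lem:exceptional}. For (2), the basic transformations in the statement are isomorphisms. Conversely, let $\Psi:\SF\to\SF'$ be an isomorphism. By Corollary \ref{cor:notP} and part (1), $\SF'$ is not exceptional. By Theorem \ref{thm:bir}, $\Psi$ is a basic transformation satisfying \eqref{eq:range}, followed by the map $j:\SF'_{\tau^*}\dashrightarrow\SF'_{\tau'}$. So $j$ is an isomorphism. By Proposition \ref{prop:walls}, $\tau^*$ is equivalent to $\tau'$, and $j$ is the identity.
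\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aut}]
Suppose that $\ST_{\sigma,L,G}$ is the identity of $\SF$. It takes Hecke curves at $\sigma(y)$ to Hecke curves at $y$, so $\sigma=\id$. For general $p=(E,\alpha)$ there is an isomorphism $\epsilon:E\otimes L\to E$ with $\alpha\epsilon=G\alpha$, and the differential of the transformation sends $\kappa_{y,p}(A)$ to $\kappa_{y,p}(\epsilon A\epsilon^{-1})$. By Lemma \ref{lem:kappa}, $\epsilon$ commutes with $\End_0(E_y)$ for general $y$. So $\epsilon$ comes from an isomorphism $L\cong\SO_X$, and $G=1$ if we use this isomorphism to trivialize $L|_D$. This gives the exact sequence. If $n=1$, the trivialization of $L|_D$ is unique up to a scalar, and the maps $\ST_{\sigma,L,1}$ form a copy of $\Gamma$ that commutes with $G_D=\PGL_r(\CC)$.

By Theorem \ref{thm:main}, any other automorphism has the form $\ST_{\sigma,L,G}\circ\SD$. If $rn=2$, then \eqref{eq:iota} shows that such a map agrees with some $\ST_{\sigma,L',G'}$ on a dense open subset, so it lies in $\Aut^+(\SF)$.

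Let $rn\ge3$. A basic transformation involving $\SD$ is an automorphism exactly when $\sigma^*(\xi^{-1}\otimes L^r)\cong\xi$ and $rn-\tau$ is equivalent to $\tau$. The first condition can be met if and only if $r\mid2d$. In that case $rn/2$ is critical, because the corresponding value of $s$ is $d/r-n/2\in\frac12\mathbb Z$. So the second condition means that $\tau=rn/2$. For this value $\SF$ contains boundary divisors of both signs. The transformation interchanges the signs, whereas $\Aut^+(\SF)$ preserves them. Hence the index is two.
\end{proof}

\end{document}
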